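\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bC}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Yi}{{}^\imath\mathscr Y}
\newcommand{\Yp}{\mathscr Y^{\geqslant0}}
\newcommand{\sB}{\mathscr B}
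\newcommand{\sC}{\mathscr C}
\newcommand{\sS}{\mathscr S}
\newcommand{\cR}{\mathcal R}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathbb O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sr}{\mathsf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\rU}{\mathrm U}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Exact overlaps for arbitrary symmetric pairs]{Exact overlaps of integrable boundary states for arbitrary symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gaudin determinant formula, of the form conjectured by Gombor, for the overlap of a regular on-shell Bethe vector with an integrable matrix product state. It holds for every simple Lie algebra, every nontrivial involution and every finite-dimensional module over the twisted Yangian. The main point is the case of pairs that are not quasi-split, where the overlap with the vacuum vanishes. We treat it by two constructions: a restriction of twisted Yangians to Levi subalgebras, and a conjugation that turns the trivial involution into a Hermitian one.
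\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
A rational spin chain with symmetry $\g$ is a finite-dimensional module $W$ over the Yangian $\Y$ of $\g$. The Bethe ansatz produces eigenvectors $B(\bt)\in W$ of its transfer matrices. Quantum quenches and one-point functions in defect conformal field theory both require the values on these vectors of certain linear functionals, the integrable matrix product states. For the N\'eel state \cite{BDWC14} and for the first defect states \cite{dLKZ15}, the answer turned out to be a Gaudin-type determinant times a simple prefactor.

Such states come from twisted Yangians \cite{PPV19}. Let $\theta$ be an involution of $\g$, let $\Yi\subset\Y$ be the corresponding right coideal subalgebra, and let $M$ be a finite-dimensional $\Yi$-module. A \emph{boundary state} is a homomorphism of $\Yi$-modules
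\[
\phi:M\otimes W\to M .
\]
For an invertible $K$-matrix, this condition is what the physics literature calls the $KT$-relation. The matrix product state is the functional $\langle\phi|w\rangle=\tr_M\phi(\,\cdot\otimes w)$.

\subsection{The problem}
Gombor \cite{Gom24} conjectured that for all classical symmetric pairs and all $M$, the overlap vanishes unless the Bethe roots form pairs $(u,-u)$, and that then
\beq\label{eq:conj}
\frac{\langle\phi|B(\bt)\rangle}{\|B(\bt)\|}=\sum_{k=1}^{\dim M}\beta_k\prod_{\text{pairs}}\mathcal F^{(i)}_k(u)\,\sqrt{\frac{\det G^+}{\det G^-}} .
\eeq
Here $i$ is the colour of the pair, and the functions $\mathcal F_k^{(i)}$ are eigenvalues of commuting operators that depend only on $M$. For $\mathfrak{gl}_N$, the case $\dim M=1$ was studied in \cite{GP21,Gom23}, where the pair $(\mathfrak{gl}_{2n},\mathfrak{sp}_{2n})$ was left as a conjecture. A derivation of \eqref{eq:conj} for $\mathfrak{gl}_N$ chains is given in \cite{Gom25}; see also \cite{Gom26}. For orthogonal and symplectic chains the formula is proposed in \cite{Gom24,Gom25}, and we know of no proof.

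The known method starts from the vacuum overlap $\phi(\,\cdot\otimes v)$, where $v$ is the highest vector of $W$. If the Satake diagram has black nodes, this operator is nilpotent, unless the highest weight happens to be orthogonal to the black roots. This happens already for the dimer state and for the pair $(\mathfrak{so}_6,\mathfrak{so}_5)$. Our goal is to overcome this obstacle for all types at once.

\subsection{The overlap formula}
\begin{alphatheorem}[Theorem \ref{thm:main}]\label{thmA}
Let $\g$ be simple and let $\theta$ be an involution. If $\theta=\mathrm{id}$, assume that $\g$ is not of type $\mathsf E_8$, $\mathsf F_4$ or $\mathsf G_2$. To every finite-dimensional $\Yi$-module $M$ one can attach commuting rational functions $F_i(u)$ with values in $\End M$, and a finite set $\Sigma\subset\bC$, with the following property. Let $\phi$ be a symmetric boundary state, and let $\bt$ be a regular solution of the Bethe equations with no root in $\Sigma$. If $\bt$ is paired and the weight of $B(\bt)$ is orthogonal to the black roots, then
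\[
\langle\phi|B(\bt)\rangle=\tr_M\Big(\beta(\phi)\prod_{\textup{pairs}}F_i(u)\Big)\det G^+,
\]
where $\beta(\phi)$ commutes with the $F_i(u)$ and is independent of $\bt$. In all other cases the overlap is zero.
\end{alphatheorem}

The symmetry condition on $\phi$ is the standing assumption of \cite{Gom24}. Regularity means that the solution is admissible and that certain principal minors of the Gaudin matrix $G$ are nonzero. Triangularizing the commuting operators gives the sum in \eqref{eq:conj}. The square root arises on dividing by the norm, because $\det G=\det G^+\det G^-$. We do not study the norm; see \cite{HLPRS17,LPR25} for types $\mathsf A$ and $\mathsf B$. Our $F_i(u)$ are constructed uniformly, and we have not compared them with the case-by-case operators of \cite{Gom24}. For $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$ and trivial $M$ they are computed in \S\ref{sec:example}.

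\subsection{Restriction to a Levi subalgebra}
Our starting point is an observation of Lu \cite{Lu25}. A split twisted Yangian contains degree-one elements of the form
\[
(\text{Cartan generator of }\Y)+(\text{quadratic expression in positive root vectors}),
\]
and their coproduct is triangular. Huang and Lu \cite{HL26} extended this to quasi-split pairs. Such an element $H$ exists for every nontrivial involution, but it does not see the black nodes. These are controlled by the next result.

\begin{alphatheorem}[Theorem \ref{thm:levi}]
Let $\fq$ be the parabolic subalgebra defined by the black nodes, with Levi factor $\fl$, and let $\Y_\fq\subset\Y$ be the corresponding subalgebra. Then $\Yi\cap\Y_\fq$ projects isomorphically onto a coideal subalgebra of $\Y_\fl$ that quantizes the twisted current algebra of $\fl$. The element $H$ is central in $\Yi\cap\Y_\fq$.
\end{alphatheorem}

Diagonalizing $H$ reduces an overlap for $\g$ to an overlap for $\g_\bullet=[\fl,\fl]$. Nesting of $K$-matrices was introduced in \cite{GB20}. To extract the determinant we use a relative version of Korepin's argument \cite{Kor82}, which was adapted to overlaps in \cite{GP21}.

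\subsection{Trivial involutions}
On $\g_\bullet$ the involution is trivial, so there is no element $H$. We change the involution instead.

\begin{alphatheorem}[Theorem \ref{thm:shift}]
Let $\mu$ be a minuscule coweight of $\g_\bullet$. Conjugation by an explicit series in the Drinfeld--Cartan generators maps the twisted Yangian of the involution $(-1)^\mu$ into that of the trivial involution. It induces a multiplicative operation on boundary states.
\end{alphatheorem}

The series is a $T$-series in the sense of \cite{HZ24,Zha24}, and its coproduct is a Theta series of \cite{Zha24}. Degenerate $K$-matrices have been handled before as limits of nondegenerate ones \cite{Gom23,Gom24}. Here no limit is taken, and $M$ is arbitrary. Alternating the two constructions lowers the rank and proves Theorem \ref{thmA}.

\subsection{Future directions}
We do not treat Bethe roots in $\Sigma$, which contains $0$, or solutions with vanishing minors. We expect the second restriction to be unnecessary. Versions for quantum affine algebras and for superalgebras would also be of interest.

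\subsection{Organization}
Section \ref{sec:pre} fixes notation, and Section \ref{sec:bethe} constructs the Bethe vectors. The two reductions are carried out in Sections \ref{sec:levi} and \ref{sec:shift}, and they are combined in Section \ref{sec:main}. Appendix \ref{sec:app} checks that our Bethe vectors are eigenvectors of the transfer matrices.

\section{Yangians and twisted Yangians}\label{sec:pre}
We work over $\bC$. All arguments remain valid over algebraically closed extensions of $\bC$, which we use without comment.

\subsection{Symmetric pairs}
Let $\g$ be semisimple, with Cartan subalgebra $\h$, simple roots $\alpha_i$ and fundamental coweights $\varpi_i^\vee$ for $i\in\I$. Choose root vectors with $(x_\alpha^+,x_\alpha^-)=1$, and set
\[
\rho=\sum_{i\in\I}\varpi_i^\vee,\qquad d_{ij}=\tfrac12(\alpha_i,\alpha_j),\qquad s_{ij}(u)=\frac{u+d_{ij}}{u-d_{ij}} .
\]
Let $\theta$ be an involution that preserves each simple ideal, and let $\fk=\g^\theta$. We call $\theta$ \emph{proper} if it is nontrivial on each simple ideal.

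After an inner conjugation, $\theta$ is in the following \emph{standard position} \cite{Ara62}. There are a partition $\I=\I_\circ\sqcup\I_\bullet$ into white and black nodes and a diagram involution $\tau$ preserving it. The involution $\theta$ is the identity on the semisimple subalgebra $\g_\bullet$ attached to $\I_\bullet$. It preserves $\h$ and acts there as $-w_\bullet\tau$, where $w_\bullet$ is the longest Weyl group element of $\g_\bullet$. In particular:
\begin{itemize}
\item $\theta$ sends the positive roots outside $\g_\bullet$ to negative roots;
\item $\theta\varpi_i^\vee=-\varpi_{\tau i}^\vee$ for $i\in\I_\circ$;
\item $\tau=-w_\bullet$ on $\I_\bullet$, and $\tau=-w_0$ on $\I$ if $\theta$ is inner.
\end{itemize}
By the classification, the simple ideals of $\g_\bullet$ are classical when $\theta$ is proper.

\subsection{Yangians}
We use the generators $\xi_{i,r},x_{i,r}^\pm$, their series $\xi_i(u),x_i^\pm(u)$, and the generators $J(x)$ exactly as in \cite[\S2.2]{Lu25}, where the facts in this paragraph are recalled. The algebra $\Y$ is graded by the root lattice $Q$, and filtered with $\gr\Y=\rU(\g[z])$. The image of an element in $\gr\Y$ is its \emph{symbol}. Write $\square y=y\otimes1+1\otimes y$ and $\{x,y\}=xy+yx$. The linear map $T$ on $\h$ given by $T(\xi_{i,0})=\xi_{i,1}-\frac12\xi_{i,0}^2$ satisfies
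\beq\label{eq:T}
T(h)=J(h)-\tfrac14\sum_{\alpha>0}\alpha(h)\{x_\alpha^+,x_\alpha^-\},\qquad
\Delta T(h)=\square T(h)-\sum_{\alpha>0}\alpha(h)\,x_\alpha^-\otimes x_\alpha^+ .
\eeq
Let $\Yp$ and $\Y^{\leqslant0}$ be the Borel subalgebras. Then
\beq\label{eq:est}
\Delta\xi_i(u)\equiv\xi_i(u)\otimes\xi_i(u)\pmod{\Y^{\leqslant0}_{Q_-}\otimes\Yp_{Q_+}[\![u^{-1}]\!]},\qquad \Delta(\Yp)\subset\Y\otimes\Yp .
\eeq

Write $\log\xi_i(u)=\sum_r\ell_{i,r}u^{-r-1}$, and let $z$ denote the shift $x^\pm_{j,s}\mapsto x^\pm_{j,s+1}$. On these generators $\ad\ell_{i,r}$ acts as $\pm\frac1{r+1}\big((z+d_{ij})^{r+1}-(z-d_{ij})^{r+1}\big)$. Hence, for $h\in\h$ and $k\geqslant0$, there is a combination $p_k(h)$ of the $\ell_{i,r}$ with $r\leqslant k$ and $r\equiv k\bmod2$ such that
\[
[p_k(h),x^\pm_{j,s}]=\pm\alpha_j(h)\,x^\pm_{j,s+k}.
\]
Its symbol is $hz^k$, and $p_1=T$.

The defining relations show that there is an anti-involution $\varsigma$ multiplying $\xi_{i,r}$ and $x^\pm_{i,r}$ by $(-1)^{r+1}$. We call its eigenvectors \emph{even} or \emph{odd}. Thus $x\in\g$ is odd, $J(x)$ is even, and $\varsigma p_k(h)=(-1)^{k+1}p_k(h)$. Moreover, $\varsigma$ commutes with $\ad\g$.

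\begin{lem}\label{lem:inj}
Let $h\in\h$ and $\gamma\in Q$ satisfy $\gamma(h)\ne0$.
\begin{enumerate}
\item If $y\in\Y_\gamma$ and $[T(h),y]\in\Yp$, then $y\in\Yp$.
\item If $y\in\Y_{-\gamma}\otimes\Y_\gamma$ commutes with $\square T(h)$, then $y=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to symbols, and identify $\rU(\g[z])$ with $\mathrm S(\g[z])$ by symmetrization. A component of fixed degree $n_\alpha$ in each $\g_\alpha[z]$ is a module of partially symmetric polynomials in variables $z_{\alpha,1},\dots,z_{\alpha,n_\alpha}$. On it $\ad(hz)$ is multiplication by $\sum\alpha(h)z_{\alpha,k}$, which is injective in weight $\gamma$. Since $\gr\Yp$ is a sum of components, (1) follows. The same argument for two tensor factors gives (2).
\end{proof}

Let $\fq\supset\fl$ be the standard parabolic and Levi subalgebras attached to a subset $\mathbb J\subset\I$. Let $\Y_\fq$ be generated by $\Yp$ and the $x^-_{j,0}$ with $j\in\mathbb J$. Then $\gr\Y_\fq=\rU(\fq[z])$ and $\Delta(\Y_\fq)\subset\Y\otimes\Y_\fq$. The element $\sum_{i\notin\mathbb J}\varpi_i^\vee$ defines a nonnegative grading on $\Y_\fq$. Let $\pi:\Y_\fq\to\Y_\fl$ be the projection to degree zero. Checking on generators, we see that $(1\otimes\pi)\Delta$ maps $\Y_\fq$ to $\Y_\fq\otimes\Y_\fl$. It restricts to a coproduct $\Delta_\fl$ on $\Y_\fl$, which extends that of the Yangian of $[\fl,\fl]$, and $(\pi\otimes\pi)\Delta=\Delta_\fl\pi$.

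\begin{lem}\label{lem:prim}
If $h$ is central in $\fl$, then $p_k(h)$ is central and primitive in $\Y_\fl$.
\end{lem}
\begin{proof}
Centrality is clear. Hence $\Delta_\fl p_k(h)-\square p_k(h)$ commutes with $\Delta_\fl T(\rho)$. By \eqref{eq:est} its components lie in $\Y_{-\gamma}\otimes\Y_\gamma$ with $\gamma\in Q_+$. A lowest one commutes with $\square T(\rho)$, so it vanishes by Lemma \ref{lem:inj}.
\end{proof}

\subsection{Twisted Yangians}
Put $\check\theta(xz^r)=\theta(x)(-z)^r$, and let $C_\fk$ be the Casimir element of $\fk$. For proper $\theta$ and $\mathscr K$ in the centre of $\fk$, let $\Yi_{\mathscr K}$ be generated by $\fk$ and the elements
\[
b(y)+[\mathscr K,y],\qquad\text{where}\quad b(y)=J(y)-\tfrac14[y,C_\fk],\quad\theta y=-y .
\]
Set $\Yi=\Yi_0$, as in \cite{Mac02}. One has $\Delta b(y)-b(y)\otimes1\in\rU(\fk)\otimes\Y$. For $\g$ simple and $\theta=\mathrm{id}$, let $\Yi$ be generated by $\g$ and the elements
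\[
c_\g^{-1}\sum_r\big[J(x_r),J([x^r,x])\big]-\tfrac14[J(x),C_\g],\qquad x\in\g .
\]
Here $x_r,x^r$ are dual bases of $\g$, and $c_\g$ is the eigenvalue of $C_\g$ on $\g$. All generators of $\Yi$ are even or odd, so $\Yi$ is $\varsigma$-stable in both cases.

\begin{thm}[{\cite[Theorems A and B]{Lu26}}]\label{thm:Lu}
Each of these algebras is a right coideal subalgebra of $\Y$ with associated graded $\rU(\g[z]^{\check\theta})$. For proper $\theta$, there is an isomorphism $\Phi:\Yi\to\Yi_{\mathscr K}$ with $\Delta\Phi=(\Phi\otimes1)\Delta$ and $\Phi(x)=x+(\mathscr K,x)$ for $x\in\fk$.
\end{thm}

Let $\sB\subset\Y_\fl$ be a right coideal subalgebra with $\gr\sB=\rU(\fl[z]^{\check\theta})$. Call $y\in\Y_\fl$ \emph{relatively primitive} if $\Delta_\fl y-y\otimes1\in\sB\otimes\Y_\fl$. We need the following fact \cite[Lemma 2.1]{Lu26}: if $\mathfrak a'\subset\mathfrak a$ are Lie algebras and $X\in\rU(\mathfrak a)$ satisfies $\Delta X-\square X\in\rU(\mathfrak a')\otimes\rU(\mathfrak a)$, then $X\in\rU(\mathfrak a')+\mathfrak a$. Consequently,
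\beq\label{eq:relprim}
\text{the symbol of a relatively primitive element lies in }\gr\sB\oplus\fl[z]^{-\check\theta}.
\eeq

\section{Bethe vectors}\label{sec:bethe}
\subsection{An auxiliary module}
Fix a finite ordered set $\sA$, colours $c_a\in\I$ and indeterminates $t_a$ for $a\in\sA$. Put $S_{ab}=s_{c_ac_b}(t_a-t_b)$ and $t_I=\sum_{a\in I}t_a$. Let $\sS$ be the algebra over $\bC(t_a:a\in\sA)$ with generators $e_a$ and relations
\[
e_a^2=0,\qquad e_ae_b=S_{ab}\,e_be_a\quad(a\ne b).
\]
The ordered monomials $e_I$, $I\subset\sA$, form a basis. We write $x=\sum x_Ie_I$ and $\int x=x_\sA$. A family of nonzero scalars $\la=(\la_a)$ defines an automorphism $\la:e_a\mapsto\la_ae_a$. A family of functions $\la_i(u)$ does so through $\la_a=\la_{c_a}(t_a)$. Moving the generators one at a time gives
\beq\label{eq:cyc}
\textstyle\int x\,\la(y)=\int\kappa(y)\,x,\qquad\text{where}\quad\kappa_a=\la_a\prod_{b\ne a}S_{ba}.
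\eeq

The algebra $\Yp$ acts on $\sS$ as follows. The element $x^+_{i,r}$ is left multiplication by $\sum_{c_a=i}t_a^re_a$, and
\[
p_k(h)\,e_I=\sum_{a\in I}\alpha_{c_a}(h)\,t_a^k\;e_I .
\]
To see this, let $V_i(t)$ be the fundamental module with highest vector $v$ and $x^-_{i,r}v=t^rx^-_{i,0}v$. Let $N$ be the Drinfeld tensor product \cite{GTL17} of the modules $V_{c_a}(t_a)$, and let $w\in N$ be the tensor product of the vectors $x^-_{c_a,0}v$. Then $\Yp w$ is the space $\sS w\cong\sS$ with the stated action, except that each $\xi_i(u)$ is multiplied by its eigenvalue on $w$. Such a rescaling is an automorphism of $\Yp$. We write $E_\alpha\in\sS$ for the image of $x_\alpha^+$.

By \eqref{eq:est}, $\Yp$ acts on $V\otimes\sS$ for every $\Y$-module $V$. Elements of $\End V\otimes\sS$ act on this space by left multiplication. The next proposition adapts the construction of the triangular part of the $R$-matrix in \cite{GTLW21}.

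\begin{prop}\label{prop:R}
For a finite-dimensional $\Y$-module $V$, there is a unique $\cR_V\in\End V\otimes\sS$ with constant term $1$ such that $\Delta T(\rho)\,\cR_V=\cR_V\,\square T(\rho)$. Its coefficient of $e_a$ is $x^-_{c_a}(t_a)$, and
\beq\label{eq:R}
\Delta p_k(h)\,\cR_V=\cR_V\,\square p_k(h),\qquad
\Delta(x^+_{i,0})\,\cR_V=\cR_V\Big(x^+_{i,0}+\sum_{c_a=i}\xi_i(t_a)\,e_a\Big).
\eeq
\end{prop}
\begin{proof}
Write $\cR=\cR_V$ and $T=T(\rho)$. By \eqref{eq:T} the defining equation reads
\beq\label{eq:rec}
(\ad T+t_I)\,\cR_I=\sum_{\alpha>0}\alpha(\rho)\,x_\alpha^-\,(E_\alpha\cR)_I .
\eeq
The operator on the left is invertible for $I\ne\varnothing$. This gives existence, uniqueness and the coefficient of $e_a$.

The operator $\cR^{-1}\Delta p_k(h)\cR$ commutes with $\square T$, whose spectra on the blocks $V\otimes e_I$ are disjoint. Hence it is block diagonal, and it equals $\square p_k(h)$ by \eqref{eq:est}.

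Let $X=\cR^{-1}\Delta(x_{i,0}^+)\cR\in\End V\otimes\sS$. The relation $[p_2(\rho),x^+_{i,0}]=[T,[T,x^+_{i,0}]]$ gives
\[
\Big(\ad p_2(\rho)+\sum_{a\in I}t_a^2-(\ad T+t_I)^2\Big)X_I=0 .
\]
For $|I|\geqslant2$ the part of this operator quadratic in $t$ is a nonzero scalar, so $X_I=0$. Finally $X_{\{a\}}=\delta_{i,c_a}+[x^+_{i,0},x^-_{c_a}(t_a)]=\delta_{i,c_a}\xi_i(t_a)$.
\end{proof}

\subsection{Bethe vectors}
From now on $W$ is a finite-dimensional $\Y$-module generated by a highest vector $v$, with $\xi_i(u)v=\la_i(u)v$ and Drinfeld polynomials $P_i$. Thus $\la_i(u)=P_i(u+d_{ii})/P_i(u)$. Set
\[
\BB=\BB_W=\cR_Wv\in W\otimes\sS,\qquad B(\bt)=\textstyle\int\BB .
\]
This is a weight function in the spirit of \cite{EKP07}; see \cite{LPR26} for classical types. By \eqref{eq:R},
\beq\label{eq:B}
\Delta(y)\,\BB=\BB\,y^\la\qquad(y\in\Yp).
\eeq
Here $y^\la$ is the action on $\sS$ in which $e_a$ is replaced by $\la_ae_a$, and $p_k(h)$ is shifted by its eigenvalue on $v$. The case $y=T(\rho)$ determines $\BB$. Applying \eqref{eq:B} twice gives
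\beq\label{eq:prod}
\BB_{W'\otimes W}=\BB_W\;\la(\BB_{W'}).
\eeq

A point $\bt$ is \emph{admissible} if $P_{c_a}(t_a)\ne0$ for all $a$, and $t_a-t_b\notin\{0,\pm d_{c_ac_b}\}$ whenever $a\neq b$ and $d_{c_ac_b}\ne0$. With $\kappa_a$ as in \eqref{eq:cyc}, the \emph{Bethe equations} and the \emph{Gaudin matrix} are
\[
\kappa_a=1\quad(a\in\sA),\qquad G_{ab}=-\partial_{t_b}\log\kappa_a .
\]

\begin{lem}\label{lem:B}
\begin{enumerate}
\item $\BB$ is regular at admissible points.
\item If $\bt$ is an admissible solution, then $x^+_{i,0}B(\bt)=0$ for all $i$.
\item The vectors $B(\bt)$, for all $\sA$ and all admissible $\bt$, span $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mathcal D$ be an irreducible hypersurface on which all $S_{ab}$ are generically regular. Let $I$ be minimal such that $\BB_I$ has a pole along $\mathcal D$. By \eqref{eq:B}, its leading coefficient is an eigenvector of $p_k(\rho)$, with eigenvalue a constant minus $\sum_{a\in I}t_a^k$. So all these power sums are constant on $\mathcal D$, which forces $I=\{a\}$. Thus $\mathcal D$ is a pole of $x^-_{c_a}(t_a)v$. Such poles are roots of $P_{c_a}$, since a highest weight module of finite dimension over $\Y(\mathfrak{sl}_2)$ is a quotient of a tensor product of two-dimensional modules \cite{TG15}.

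(2) By \eqref{eq:B}, $x^+_{i,0}B(\bt)=\int\big(\BB\,\la(E_{\alpha_i})-E_{\alpha_i}\BB\big)$. This vanishes by \eqref{eq:cyc}.

(3) Adjoin a first index $0$ of colour $i$, and let $t_0\to\infty$. Then $S_{0a}=1+O(t_0^{-1})$, so for non-simple $\alpha$ the terms of $E_\alpha$ containing $e_0$ are $O(t_0^{-1})$. By induction on $I$, \eqref{eq:rec} gives $t_0\BB_{\{0\}\cup I}\to x^-_{i,0}\BB_I$. Hence the span is stable under all $x_\alpha^-$, and then under $T(\rho)$ by \eqref{eq:rec}. It is therefore stable under all $x^-_{i,r}$, and it contains $v$.
\end{proof}

\subsection{Boundary states}
Let $\sB\subset\Y$ be a right coideal subalgebra, and let $M$ be a finite-dimensional $\sB$-module. A \emph{boundary state} is a $\sB$-homomorphism $\phi:M\otimes W\to M$. We call it \emph{symmetric} if $\la_i(u)\la_{\tau i}(-u)=1$ for all $i$. Put
\[
\OO_\phi=\phi(\,\cdot\otimes\BB)\in\End M\otimes\sS,\qquad \Tr=\tr_M\otimes\textstyle\int ,
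\]
so that $\langle\phi|B(\bt)\rangle=\Tr\OO_\phi$. The functional $\langle\phi|$ is invariant under $\g\cap\sB$.

Given a second state $\phi'$ on $W'$, let $\phi*\phi'$ be the restriction of $\phi\circ(\phi'\otimes1)$ to $M\otimes\Y(v'\otimes v)$. By \eqref{eq:prod},
\beq\label{eq:Oprod}
\OO_{\phi*\phi'}=\OO_\phi\,\la(\OO_{\phi'}).
\eeq

\begin{dfn}
A \emph{vacuum map} assigns to each boundary state an operator $\beta(\phi)$ on $M$, subject to two conditions. First, $\beta(\phi*\phi')=\beta(\phi)\beta(\phi')$. Second, $\beta(\phi)$ is unchanged when $\phi$ is pulled back along a surjection of highest weight modules that matches the highest vectors.
\end{dfn}

Suppose that $\phi$ and $\phi'$ have the same highest weight. Applying Lemma \ref{lem:B}(3) to the submodule $\Y(v,v')\subset W\oplus W'$, we get
\beq\label{eq:det}
\OO_\phi=\OO_{\phi'}\text{ for all }\sA\quad\Longrightarrow\quad\beta(\phi)=\beta(\phi').
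\eeq

\section{Restriction to a Levi subalgebra}\label{sec:levi}
\subsection{The restricted algebra}
Let $\theta$ be proper and in standard position. Take $\mathbb J=\I_\bullet$, and set $h_\circ=\sum_{i\in\I_\circ}\varpi_i^\vee$. Define
\beq\label{eq:H}
H=T(h_\circ)-\tfrac14\sum_{\alpha>0}\alpha(h_\circ)\{\theta x_\alpha^-,x_\alpha^+\}\in\Yp,\qquad k_\alpha^\pm=x_\alpha^\pm+\theta x_\alpha^\pm .
\eeq
For split pairs this is a combination of the elements in \cite[Theorem 4.1]{Lu25}.

\begin{thm}\label{thm:levi}
Let $\sC=\Yi\cap\Y_\fq$.
\begin{enumerate}
\item The map $\pi$ is injective on $\sC$. Its image $\sB$ is a $\varsigma$-stable right coideal subalgebra of $\Y_\fl$, with $\gr\sB=\rU(\fl[z]^{\check\theta})$.
\item $H$ is a central element of $\sC$, and $\Delta H=\square H-\sum_{\alpha>0}\alpha(h_\circ)\,k_\alpha^-\otimes x_\alpha^+$.
\item For $i\in\I_\circ$ and $k\geqslant1$, there is a central element $y_{i,k}\in\sC\cap\Yp$ such that
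\[
\pi(y_{i,k})=p_k\big(\varpi_i^\vee-(-1)^k\varpi_{\tau i}^\vee\big)+\sum_{l\leqslant k-2}p_l(h_l),
\]
with all $h_l$ central in $\fl$. It satisfies $(1\otimes\pi)\Delta y_{i,k}=y_{i,k}\otimes1+1\otimes\pi(y_{i,k})$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:levi}}
(1) Let $V=\g[z]$, $V_1=\g[z]^{\check\theta}$ and $V_2=\fq[z]$. Since $\theta\fq$ is opposite to $\fq$, we have
\[
V_1+V_2=V,\qquad V_1\cap V_2=\fl[z]^{\check\theta}.
\]
Consider the cobar complex $C^n=\Yi\otimes\Y^{\otimes n}\otimes\Y_\fq$, whose differential is the alternating sum of the coproducts of the factors. Applying counits shows that $H^0(C)=\Delta(\sC)$.

By symmetrization, $\gr C$ is the cobar complex of $\mathrm S(V_1)$ and $\mathrm S(V_2)$ over the coalgebra $\mathrm S(V)$. Grade it by polynomial degree and degree in $z$. Its graded dual is the bar complex computing $\mathrm{Tor}^{\bC[V]}(\bC[V_1],\bC[V_2])$. The linear equations of $V_1$ stay independent on $V_2$, so the higher Tor groups vanish. Thus $H^1(\gr C)=0$ and $H^0(\gr C)=\rU(V_1\cap V_2)$.

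Lift a $0$-cocycle of $\gr C$ to $C^0$. The symbol of its differential is a coboundary, so the lift can be corrected in lower degree. After finitely many corrections it is a cocycle. Hence $\gr\sC=\rU(\fl[z]^{\check\theta})$, on which $\gr\pi$ is the identity.

Next, $(1\otimes\pi)\Delta(\sC)$ lies in both $\Yi\otimes\Y_\fl$ and $\Y_\fq\otimes\Y_\fl$, hence in $\sC\otimes\Y_\fl$. This gives the coideal property. Finally, $\varsigma$ preserves $\Yi$ and $\Y_\fq$, and commutes with $\pi$.

(2) The element $C_\fk-\frac14\sum_{\alpha(h_\circ)>0}\{k_\alpha^+,k_\alpha^-\}$ is the Casimir element of $\fk\cap\fl$, so it commutes with $h_\circ$. Expanding and using \eqref{eq:T}, we find
\[
H=b(h_\circ)-\tfrac18\sum_{\alpha>0}\alpha(h_\circ)\{k_\alpha^+,k_\alpha^-\}\in\Yi .
\]
As $\pi(H)=T(h_\circ)$ is central in $\Y_\fl$, part (1) shows that $H$ is central in $\sC$. The form $(x,\theta y)$ on the nilradical of $\fq$ is symmetric and respects the $h_\circ$-grading. So the tensor $\sum\alpha(h_\circ)\,\theta x_\alpha^-\otimes x_\alpha^+$ is symmetric, and the formula for $\Delta H$ follows from \eqref{eq:T}.

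(3) Let $h=\varpi_i^\vee-(-1)^k\varpi^\vee_{\tau i}$. By Lemma \ref{lem:prim}, $p_k(h)$ is relatively primitive and $\g_\bullet$-invariant. Its symbol lies in $\gr\sB$. Subtract a lift in $\sB$ that is invariant and has the same parity.

By \eqref{eq:relprim}, the symbol of the remainder is an element of $\gr\sB$ plus some $h_lz^l$ with $l<k$. By invariance $h_l$ is central, and by parity it vanishes unless $l\equiv k\bmod2$. Subtract a lift of the first term together with $p_l(h_l)$, and continue. We obtain a central primitive element of $\sB$ of the required form. Let $y_{i,k}$ be its preimage in $\sC$. Its centrality and its coproduct follow from (1).

It remains to see that $y_{i,k}\in\Yp$. Its component of $h_\circ$-degree zero lies in $\Yp$. Suppose that all components of degree less than $m$ do. Then $[H,y_{i,k}]=0$ shows that the commutator of $T(h_\circ)$ with the component of degree $m$ lies in $\Yp$. Now apply Lemma \ref{lem:inj}(1).\qed

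\section{Trivial involutions}\label{sec:shift}
\subsection{A change of involution}
Let $\sB\subset\Y_\fl$ be the algebra of Theorem \ref{thm:levi}. We also allow $\theta=\mathrm{id}$, with $\fl=\g_\bullet=\g$ and $\sB=\Yi$, provided that $\g$ has a minuscule coweight. Let $\Y_\bullet$ be the Yangian of $\g_\bullet$. Then $\sB_\bullet=\sB\cap\Y_\bullet$ is a right coideal subalgebra of $\Y_\bullet$ that contains $\g_\bullet$. In this section $\Delta$, $T$ and $p_k$ refer to $\Y_\bullet$.

Let $\mu$ be a sum of minuscule fundamental coweights, one for each simple ideal of $\g_\bullet$. Let $\g_\bullet=\fu^-\oplus\fk'\oplus\fu^+$ be the decomposition under $\ad\mu$; the subalgebras $\fu^\pm$ are abelian. The involution $\theta'=(-1)^{\ad\mu}$ is proper and inner, with fixed subalgebra $\fk'$. We denote its twisted Yangians by $\Yi'_{\mathscr K}$. For an indeterminate $\ep$, set
\[
\sT=\exp\sum_{k\geqslant1}\frac{(-1)^{k-1}}k\,\ep^kp_k(\mu),\qquad
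\Omega=\sum_{\alpha(\mu)=1}x_\alpha^-\otimes x_\alpha^+,\qquad X=e^{-\ep\Omega}(1\otimes\sT).
\]

\begin{thm}\label{thm:shift}
\begin{enumerate}
\item We have $\Delta\sT=(\sT\otimes1)X$.
\item The map $\iota(y)=\sT^{-1}y\,\sT$ sends $\Yi'_{\mu/\ep}$ into $\sB_\bullet\otimes\bC(\ep)$.
\item If $\phi$ is a boundary state for $\sB_\bullet$ on $M$, then $\phi X^{-1}$ is a boundary state for $\Yi'_{\mu/\ep}$ on $\iota^*M$. This operation preserves the product $*$.
\end{enumerate}
\end{thm}

In (3) we rescale the action of $\sT$ on $W$ so that $\sT v=v$. It is then rational in $\ep$, because conjugation by $\sT$ acts on the $x^\pm_{j,s}$ as $(1+\ep z)^{\pm\alpha_j(\mu)}$.

\subsection{Proof of Theorem \ref{thm:shift}}
Write $T=T(\mu)$ and $C'=C_{\fk'}$, and put $x_{(r)}=(\pm\ad T)^rx$ for $x\in\fu^\pm$. The $p_k(\mu)$ commute with $\fk'$, and $\fu^\pm$ is generated over $\fk'$ by simple root vectors. Therefore
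\beq\label{eq:AdT}
\sT^{\pm1}x_{(r)}\sT^{\mp1}=x_{(r)}+\ep\,x_{(r+1)}\qquad(x\in\fu^\pm).
\eeq

(1) Define $\Omega_1=\sum(x^-_\alpha)_{(1)}\otimes x_\alpha^+$ and $\Omega_2=\sum x^-_\alpha\otimes(x_\alpha^+)_{(1)}$. Here and below, sums run over roots equal to $1$ on $\mu$. Then $\Delta T=\square T-\Omega$ and $[\square T,\Omega]=\Omega_2-\Omega_1$. For $x,y\in\fu^\pm$, formula \eqref{eq:T} and $[x,J(y)]=0$ give
\[
[x,y_{(1)}]=\mp\tfrac12\sum_\gamma x_\gamma^\pm\,\big[x,[x_\gamma^\mp,y]\big]\in\rU(\fu^\pm).
\]
By invariance of the form, it follows that
\[
[\Omega,\Omega_2]=-[\Omega,\Omega_1]=\tfrac12\sum_{\alpha,\alpha',\gamma,\gamma'}\big([x_\gamma^-,x_{\alpha'}^+],[x_\alpha^+,x_{\gamma'}^-]\big)\;x_\alpha^-x_{\alpha'}^-\otimes x_\gamma^+x_{\gamma'}^+ .
\]
This element commutes with $\Omega$. Hence
\[
e^{\ep\Omega}(\square T-\Omega-\ep\Omega_1)e^{-\ep\Omega}=\square T-\Omega-\ep\Omega_2 .
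\]
By \eqref{eq:AdT}, this says that $(\sT\otimes1)X$ commutes with $\Delta T$. So does $\Delta\sT$.

Grade by $\ad\mu$ on the second factor. Both series have only nonnegative degrees. Both have $\sT\otimes\sT$ in degree zero, by Lemma \ref{lem:prim} for the Levi subalgebra $\fk'$. In each order of $\ep$, the lowest component of their difference commutes with $\square T$. It vanishes by Lemma \ref{lem:inj}(2).

(2) By (1),
\beq\label{eq:iota}
\Delta\iota(y)=X^{-1}\,(\iota\otimes1)\Delta(y)\,X .
\eeq
The algebra $\Yi'_{\mu/\ep}$ is generated by $\fk'$ and the elements $x\pm\ep\,b(x)$ with $x\in\fu^\pm$. The map $\iota$ fixes $\fk'$. By \eqref{eq:T} we have $T=J(\mu)-\frac14(C_{\g_\bullet}-C')$. Hence $b(x)=x_{(1)}$ on $\fu^+$, and $b(x)=x_{(1)}-\frac12[x,C']$ on $\fu^-$. Now \eqref{eq:AdT} gives
\begin{align*}
\iota\big(x+\ep\,b(x)\big)&=x&&(x\in\fu^+),\\
\iota\big(x-\ep\,b(x)\big)&=x+\tfrac\ep2[x,C']-\ep^2\,\Gamma(x)&&(x\in\fu^-),
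\end{align*}
where $\Gamma(x)=x_{(2)}-\frac12[x_{(1)},C']$. It remains to show that $\Gamma(x)\in\sB$ for each root vector $x\in\fu^-$.

Take $y=x-\ep\,b(x)$ in \eqref{eq:iota}. The coefficients of $X$ and of $\Delta y-y\otimes1$ lie in $\rU(\g_\bullet)\otimes\Y_\bullet$. So the coefficient of $\ep^2$ shows that $\Gamma(x)$ is relatively primitive. It is odd, and its symbol $xz^2$ lies in $\gr\sB$.

Subtract an odd lift in $\sB$ of the same weight under $\h\cap\g_\bullet$, and apply \eqref{eq:relprim} to the remainder. In degree one, a term in $\fl z$ is excluded because $\fl z$ is even. So we can subtract a further odd lift. In degree zero, a term in $\fl$ is a multiple of $x$ by its weight, and $x\in\sB$. Thus $\Gamma(x)\in\sB$.

(3) The first claim is \eqref{eq:iota}. Coassociativity and (1) give $(1\otimes\Delta)X=(X\otimes1)\,(\Delta\otimes1)X$. The first tensor factor of $X$ lies in $\rU(\g_\bullet)$, and boundary states are $\g_\bullet$-linear. The second claim follows.\qed

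\section{The overlap formula}\label{sec:main}
\subsection{Statement}
Let $\theta$ be in standard position. We assume that $\theta$ is proper, or that $\theta=\mathrm{id}$ and $\g$ is simple with a minuscule coweight. Fix a choice of $\mu$ at each stage, and define subsets $\I_1\supset\I_2\supset\cdots$ of $\I$ recursively. For $\theta=\mathrm{id}$ they are the subsets attached to $\theta'$. For proper $\theta$, the first one is $\I_\bullet$, and the others are those attached to the involution $\theta'$ of $\g_\bullet$.

A solution $\bt$ of the Bethe equations is \emph{regular} if it is admissible and, for each $k$, the principal minor of $G$ on $\{a:c_a\in\I_k\}$ is nonzero. It is \emph{paired} if $\sA$ splits into pairs $o=(a,a^*)$ with $t_{a^*}=-t_a$ and $c_{a^*}=\tau c_a$. In that case we order $\sA$ pair by pair, and put
\[
u_o=t_a,\qquad i_o=c_a,\qquad e_o=e_ae_{a^*},\qquad G^+_{oo'}=G_{aa'}+G_{a^*a'}\quad\text{for }o'=(a',a'^*).
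\]
The order of the pairs is immaterial, since $s_{ij}(-u)=s_{ij}(u)^{-1}$ implies that the $e_o$ commute at a paired point.

\begin{thm}\label{thm:main}
Let $M$ be a finite-dimensional $\Yi$-module. There are a vacuum map $\beta$, rational functions $F_i(u)$ with values in $\End M$ for $i\in\I$, and a finite set $\Sigma\subset\bC$ containing $0$, with the following properties.
\begin{enumerate}
\item The $F_i(u)$ commute with one another, for all values of $i$ and $u$. They commute with $\beta(\phi)$ for every symmetric $\phi$.
\item Let $\phi$ be symmetric, and let $\bt$ be a regular solution with no root in $\Sigma$. If $\bt$ is paired and $\operatorname{wt}v-\sum_a\alpha_{c_a}$ is orthogonal to the black roots, then
\beq\label{eq:main}
\langle\phi|B(\bt)\rangle=\tr_M\Big(\beta(\phi)\prod_oF_{i_o}(u_o)\Big)\det G^+ .
\eeq
Otherwise $\langle\phi|B(\bt)\rangle=0$.
\end{enumerate}
\end{thm}

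The operators $\beta(\phi)$ and $F_i(u)$ depend rationally on one indeterminate $\ep$ for each use of Theorem \ref{thm:shift}. These indeterminates may be given generic complex values. The vanishing for weights not orthogonal to the black roots is immediate from the $\fk$-invariance of $\langle\phi|$. For proper $\theta$ we prove the rest by induction on the rank, in \S\S\ref{sec:step1}--\ref{sec:end}. For $\g=0$ we take $\beta(\phi)=\phi(\,\cdot\otimes v)$.

\subsection{The black subalgebra}\label{sec:step1}
Assume the theorem for $(\g_\bullet,\theta')$. We deduce it for the coideal subalgebra $\sB_\bullet\subset\Y_\bullet$, with all nodes counted as black. This step also settles the case $\theta=\mathrm{id}$.

Choose $g$ in the simply connected group of $\g_\bullet$ such that $g^{-1}\theta'g$ is in standard position. Its diagram involution is $-w_\bullet=\tau$, since $\theta'$ is inner. Pull $M$ back along $\iota\circ\Phi\circ\mathrm{Ad}\,g$, where $\Phi$ is the isomorphism of Theorem \ref{thm:Lu}. By Theorem \ref{thm:shift},
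\[
\phi'=\phi\,X^{-1}(1\otimes g)
\]
is a boundary state for the twisted Yangian of $g^{-1}\theta'g$. Let $\beta'$ and $F'_j$ be the data for this algebra and module. Put
\beq\label{eq:Fblack}
\beta(\phi)=\beta'(\phi'),\qquad F_j(u)=(1+\ep u)^{-\alpha_j(\mu)}(1-\ep u)^{-\alpha_{\tau j}(\mu)}F_j'(u).
\eeq
Then $\beta$ is a vacuum map, and (1) holds.

Suppose that $B=B(\bt)$ has weight zero. By Lemma \ref{lem:B}(2) it is $\g_\bullet$-invariant, so $\phi'(m\otimes B)=\phi(m\otimes\sT^{-1}B)$. Apply \eqref{eq:B} to $\sT$. By Theorem \ref{thm:shift}(1), this gives $(\sT^{-1}\otimes1)\BB=e^{-\ep\Omega}(1\otimes\sT)\BB$. Hence
\[
\sT^{-1}B\equiv\prod_a(1+\ep t_a)^{\alpha_{c_a}(\mu)}\,B\pmod{\fu^-W}.
\]
The functional $\langle\phi|$ vanishes on $\fu^-W$. So $\langle\phi'|B\rangle=\prod_a(1+\ep t_a)^{\alpha_{c_a}(\mu)}\langle\phi|B\rangle$, and (2) follows.

\subsection{A sum formula}
Now let $\theta$ be proper. By Theorem \ref{thm:levi}(1), $M$ is a module over $\sB_\bullet$. We call its boundary states \emph{black states}. By induction and \S\ref{sec:step1}, the theorem holds for them. A boundary state $\phi$ restricts to a black state $\phi_\bullet$ on $\Y_\bullet v$, because $\Y_\fq$ acts on this space through $\pi$. Restriction preserves $*$, so $\beta(\phi)=\beta(\phi_\bullet)$ defines a vacuum map. For black $j$ we keep the functions $F_j$ of \eqref{eq:Fblack}.

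For $I\subset\sA$, let $I^\circ$ be the set of its white elements. Let $\sS_\bullet$ be the subalgebra generated by the black $e_a$. By Theorem \ref{thm:levi}(2), $\Delta H$ acts on $M\otimes\sS$ as $H+D+A$. Here $H$ acts on $M$, $De_I=t_{I^\circ}e_I$, and $A\in\End M\otimes\sS$ has only components with $I^\circ\ne\varnothing$. Hence there is a unique $Z=1+\sum_{I^\circ\ne\varnothing}Z_Ie_I$ such that
\beq\label{eq:Z}
(H+D+A)Z=Z(H+D),\qquad\text{that is,}\qquad(\ad H+t_{I^\circ})Z_I=-(AZ)_I .
\eeq

\begin{lem}\label{lem:sum}
We have $\OO_\phi=Z\,\OO_{\phi_\bullet}\,\la(Z^{-1})$.
\end{lem}
\begin{proof}
Since $\Delta H\in\Yi\otimes\Yp$, the map $\phi\otimes1:M\otimes W\otimes\sS\to M\otimes\sS$ commutes with $H$. Let $c$ be the eigenvalue of $T(h_\circ)$ on $v$. Then \eqref{eq:B} gives
\[
(H+D+A)\,\OO_\phi=\OO_\phi\,\big(H+D+c+\la(A)\big).
\]
So the component $I$ of $Z^{-1}\OO_\phi\la(Z)$ is killed by $\ad H+t_{I^\circ}-c$, and it vanishes when $I^\circ\ne\varnothing$. The remaining components are those of $\OO_\phi$ in black variables. They form $\OO_{\phi_\bullet}$, because the black part of $\BB$ satisfies the equation defining $\BB$ for $\Y_\bullet$.
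\end{proof}

\subsection{Poles and residues}
The element $\pi(y_{i,k})$ acts on $e_I$ by $\sum_{a\in I^\circ}q^{i,k}_{c_a}(t_a)$, where the polynomials $q^{i,k}_j$ satisfy
\beq\label{eq:q}
q_j^{i,k}(t)=\big(\delta_{ij}-(-1)^k\delta_{\tau i,j}\big)t^k+O(t^{k-2}).
\eeq

\begin{lem}\label{lem:poles}
Apart from the poles of the $S_{ab}$, the poles of $Z$ lie on hyperplanes of two kinds:
\begin{itemize}
\item $t_a=\sigma$, where $a$ is white and $-\sigma$ is an eigenvalue of $\ad H$ on $\End M$;
\item $t_a+t_b=0$, where $a\ne b$ are white and $c_b=\tau c_a$.
\end{itemize}
\end{lem}
\begin{proof}
Let $y=y_{i,k}$. The operator $Z^{-1}\Delta(y)Z$ commutes with $H+D$, so it preserves $I^\circ$. By Theorem \ref{thm:levi}(3) it equals $y\otimes1+1\otimes\pi(y)$.

Let $Z_I$ have a pole along an irreducible hypersurface $\mathcal D$ that is not a pole of any $S_{ab}$, with $|I^\circ|$ minimal. Then its leading coefficient is an eigenvector of $\ad H$ with eigenvalue $-t_{I^\circ}$. It is also an eigenvector of $\ad y$ with eigenvalue $-\sum_{a\in I^\circ}q^{i,k}_{c_a}(t_a)$. These functions are therefore constant on $\mathcal D$. In particular, $\mathcal D$ is a hyperplane $t_{I^\circ}=\sigma$. If $|I^\circ|=1$, we are done.

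Let $|I^\circ|\geqslant2$. The leading terms in \eqref{eq:q} show that, on the hyperplane $t_{I^\circ}=0$,
\[
\sum_{a\in I,\ c_a=i}t_a^k=\sum_{a\in I,\ c_a=\tau i}(-t_a)^k\qquad(i\in\I_\circ,\ k\geqslant1).
\]
No white $t_a$ vanishes identically there. Hence $t_a=-t_b$ on this hyperplane for some $a\ne b$ in $I^\circ$ with $c_b=\tau c_a$, which forces $I^\circ=\{a,b\}$. Finally take $k=3$. Then $t_a^3+(\sigma-t_a)^3$ has degree at most one in $t_a$, so $\sigma=0$.
\end{proof}

The next lemma identifies each residue of the second kind with the overlap of a new black state. This is what allows the induction to proceed.

\begin{lem}\label{lem:res}
For each white $i$ there is a symmetric black state $\psi_i(u)$, rational in $u$, with highest weight
\[
\nu_j(z)=s_{ji}(z-u)^{-1}s_{j,\tau i}(z+u)^{-1}\qquad(j\in\I_\bullet),
\]
and with the following property. Let $o=(a,b)$ with $c_a=i$ and $c_b=\tau i$, and let $e_o=e_ae_b$. Then $Z$ has at most a simple pole along $t_a+t_b=0$, and
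\[
\Res_oZ=Z\,\sr_o,\qquad\text{where}\quad\sr_o=\OO_{\psi_i(t_a)}\,e_o .
\]
\end{lem}
\begin{proof}
\emph{Step 1: construction of $\psi_i$.} Let $N\ni w$ be the module of Section \ref{sec:bethe} for the two indices $a,b$, and put $v_N=e_ow$. Let $N_k$ be the subspace of $h_\circ$-degree $k$ below the top. Then $N_0=\bC v_N$ is a trivial $\Y_\bullet$-module. The vector $w\in N_2$ is a highest vector for $\Y_\bullet$, with weight $\nu_j(z)=s_{ji}(z-t_a)^{-1}s_{j,\tau i}(z-t_b)^{-1}$. Set $W_o=\Y_\bullet w$. Up to a spectral shift, these data depend only on $t_a-t_b$. So they are regular at the generic point of the line $t_a+t_b=0$.

The eigenvalues of $T(h_\circ)$ on $N_k$ differ from its eigenvalue on $v_N$ by $-k_at_a-k_bt_b+\text{const}$, with $k_a+k_b=k$. Hence there is a unique operator $Z^N$ on $M\otimes N$, block unitriangular for this grading, with $\Delta(H)Z^N=Z^N\big(H\otimes1+1\otimes T(h_\circ)\big)$. Since $H$ is central in $\sC$, we get as before
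\beq\label{eq:ZN}
\Delta(y)\,Z^N=Z^N\,(1\otimes\pi)\Delta(y)\qquad(y\in\sC).
\eeq
The block of $Z^N$ from $N_2$ to $N_1$ is regular along the line. Indeed, the eigenvalue differences involved are odd multiples of $t_a$ there, up to constants.

Let $\Psi:M\otimes W_o\to M\otimes v_N$ be the restriction of the block from $N_2$ to $N_0$. By \eqref{eq:ZN}, $\Psi$ commutes with $(1\otimes\pi)\Delta(\sC)$ up to terms that are regular along the line.

As $M$ is finite-dimensional, some nontrivial combination $y$ of the $y_{i,k}$ with $k$ odd acts on $M$ by zero. For this $y$ we find that $\big(q(t_a)+\tilde q(t_b)\big)\Psi$ is regular, where $q$ and $\tilde q$ are nonconstant polynomials by \eqref{eq:q}. This factor vanishes at most to first order on the line. So $\Psi$ has at most a simple pole. Its residue at $t_a=-t_b=u$ commutes with $\sB_\bullet$, and we define $\psi_i(u)$ to be this residue. It is symmetric because $\tau$ preserves the $d_{ij}$.

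\emph{Step 2: the case $\sA^\circ=o$.} Define $\jmath:\sS\to N\otimes\sS_\bullet$ by
\[
\jmath(e_Ix)=\cR_N\big(e_Iw\otimes\nu(x)\big)\qquad(I\subset o,\ x\in\sS_\bullet),
\]
where $\cR_N$ is formed with the black variables. By \eqref{eq:R}, $\jmath$ commutes with the $x^+_{j,0}$ for all $j\in\I$, and with $T(h_\circ)$ up to an additive constant. It also preserves the $h_\circ$-grading up to a shift.

The elements $T(h_\circ)$ and $x^+_\alpha$ with $\alpha(h_\circ)>0$ act on $\sS_\bullet$ by zero. So $H$ acts on $M\otimes N\otimes\sS_\bullet$ through the first two factors. By uniqueness of the triangular solutions, $\jmath Z=Z^N\jmath$.

Apply both sides to $m\otimes1$, and take the coefficient of $v_N$. We have $\jmath(1)=\BB_{W_o}$, the operator $\cR_N-1$ lowers weights, and $e_ox=\nu(x)e_o$ for $x\in\sS_\bullet$. We conclude that the part of $Z$ with $I^\circ=o$ equals $\Psi(\,\cdot\otimes\BB_{W_o})\,e_o$. Its residue is $\sr_o$.

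\emph{Step 3: the general case.} If $I^\circ\notin\{\varnothing,o\}$, then $\ad H+t_{I^\circ}$ is invertible at the generic point of $t_a+t_b=0$. So by \eqref{eq:Z} the pole is simple, and it occurs only for $I\supset o$. Both $\Res_oZ$ and $Z\sr_o$ solve \eqref{eq:Z} on the hyperplane, and they agree in the components with $I^\circ=o$. Hence they are equal.
\end{proof}

For white $i$ we now define
\[
F_i(u)=\beta\big(\psi_i(u)\big).
\]
Let $\Sigma$ consist of the set given by induction, the numbers $\sigma$ of Lemma \ref{lem:poles}, and the finitely many $\pm u$ at which $\psi_i(u)$ or $F_i(u)$ fails to specialize.

By \eqref{eq:Oprod} and $e_ox=\nu(x)e_o$, every black state $\chi$ satisfies
\beq\label{eq:rO}
\sr_o\,\OO_\chi=\OO_{\psi_{i}(u)*\chi}\,e_o .
\eeq
The polar parts of $Z$ along $t_a+t_b=0$ lie in the ideal $e_o\sS$, whose square is zero. Hence $\Res_oZ^{-1}=-\sr_oZ^{-1}$. For $\sP$ and $\la$ regular along the hyperplane, it follows that
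\beq\label{eq:resY}
\Res_o\big(Z\,\sP\,\la(Z^{-1})\big)=Z\big(\sr_o\sP-\sP\,\la(\sr_o)\big)\la(Z^{-1}).
\eeq
Taking iterated residues of $Z$ in both orders shows that $\sr_o\sr_{o'}=\sr_{o'}\sr_o$ on the intersection of the hyperplanes of two disjoint pairs.

\subsection{The determinant}
Let $\bt$ be a regular solution avoiding $\Sigma$. Divide the white indices into \emph{blocks}: the pairs $(a,b)$ with $t_a+t_b=0$ and $c_b=\tau c_a$, and the remaining singletons. By admissibility the blocks are disjoint. For a singleton $o$ put $\sr_o=0$.

Deform $\bt$ by adding a formal variable $\delta_o$ to the first coordinate of each block $o$. The black minor of $G$ is nonzero. So we can let the black coordinates be the power series in the $\delta_o$ for which the black Bethe equations continue to hold. By Lemmas \ref{lem:poles} and \ref{lem:res}, $Z$ then has at most simple poles along the divisors $\delta_o=0$, with residues $Z\sr_o$, and no other poles. Below, ``regular'' means a power series in the $\delta_o$.

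\begin{lem}\label{lem:kor}
Let $\Pi$ be a set of blocks, and set $\delta_o=0$ for $o\notin\Pi$. Let $\sP\in\End M\otimes\sS$ be regular, with all components supported on sets $I$ such that $I^\circ$ is the union of the blocks outside $\Pi$. Replace the white $\la_a$ by arbitrary invertible power series, subject to two conditions: $\kappa_a(0)=1$ for all $a$, and $Y=Z\sP\la(Z^{-1})$ is regular. Put $\kappa_o=\prod_{a\in o}\kappa_a$. Then, at $\delta=0$,
\[
\Tr Y=\Tr\Big(\prod_{o\in\Pi}\sr_o\cdot\sP\Big)\,\det\big(-\partial_{\delta_{o'}}\log\kappa_o\big)_{o,o'\in\Pi}.
\]
\end{lem}
\begin{proof}
Only the components of $Z$ disjoint from the blocks outside $\Pi$ contribute to $Y$, so $Y$ is well defined. We use induction on $|\Pi|$. The case $\Pi=\varnothing$ is trivial.

Let $a\in o\in\Pi$, and multiply $\la_a$ by $1+x\delta_o$ for a power series $x$. By \eqref{eq:resY}, $Y$ remains regular. On $\delta_o=0$ it changes by
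\[
-x\,Z\sP\la(\sr_o)\la(Z^{-1})=-x\,Z\,\sr_o\sP\,\la(Z^{-1}).
\]
Taking $x=1$ shows that $Z\sr_o\sP\la(Z^{-1})$ is regular there. So the induction hypothesis applies to $\Pi\setminus\{o\}$ and $\sr_o\sP$. On the right side of the lemma, only the matrix entry $(o,o)$ changes, and it changes by $-x(0)$. Hence both sides change by the same amount.

We may therefore divide each $\la_a$, for $a\in o\in\Pi$, by $\kappa_a(\delta_o,\dots,\delta_o)$. After this, $\kappa_a=1$ identically on the diagonal line where all $\delta_o$ with $o\in\Pi$ are equal. The same is true for black $a$ by construction. The rows of the matrix now sum to zero, so the right side vanishes. On the punctured line, \eqref{eq:cyc} gives
\[
\Tr Y=\Tr\big(\kappa(Z^{-1})Z\sP\big)=\Tr\sP=0,
\]
because $\Pi\ne\varnothing$. Since $Y$ is regular, the left side vanishes too.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}
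(1) Let $\phi$ be symmetric and let $i$ be white. By Lemma \ref{lem:B}(1), $\OO_\phi$ has no pole along $t_a+t_b=0$. So Lemma \ref{lem:sum} and \eqref{eq:resY} give $\sr_o\OO_{\phi_\bullet}=\OO_{\phi_\bullet}\la(\sr_o)$. As $\la_a\la_b=1$ on the hyperplane, \eqref{eq:Oprod} and \eqref{eq:rO} turn this into
\[
\OO_{\psi_i(u)*\phi_\bullet}=\OO_{\phi_\bullet*\psi_i(u)} .
\]
By \eqref{eq:det}, $F_i(u)$ commutes with $\beta(\phi)$. In the same way, $\sr_o\sr_{o'}=\sr_{o'}\sr_o$ shows that the white $F_i$ commute with each other. The black $F_j$ commute with each other, and with $\beta$ of every symmetric black state, by induction. In particular they commute with $\beta(\phi)$ and with the white $F_i$.

(2) Apply Lemma \ref{lem:kor} to the set of all blocks and $\sP=\OO_{\phi_\bullet}$. If some block is a singleton, the overlap vanishes. Otherwise let $o_1,\dots,o_m$ be the blocks, and put
\[
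\chi=\psi_{i_{o_1}}(u_{o_1})*\cdots*\psi_{i_{o_m}}(u_{o_m})*\phi_\bullet .
\]
By \eqref{eq:rO}, we have $\sr_{o_1}\cdots\sr_{o_m}\OO_{\phi_\bullet}=\OO_\chi\,e_{o_1}\cdots e_{o_m}$.

The black state $\chi$ is symmetric, and its highest weight is $\la_j(z)\prod_{a\text{ white}}s_{c_aj}(t_a-z)$. So the black roots of $\bt$ solve its Bethe equations, and their Gaudin matrix is the black submatrix $G_\bullet$ of $G$. Since $\mathsf G_2$ has no proper involution with black nodes, the new roots of the Drinfeld polynomials are among $t_a$ and $t_a-d_{c_aj}$, for white $a$ adjacent to $j$. Hence the black roots form a regular solution for $\chi$. The weight of their Bethe vector is the restriction of the weight of $B(\bt)$.

By induction, the overlap vanishes unless the black roots are paired. If they are paired and the weight condition holds, then $\beta(\chi)=\prod_kF_{i_{o_k}}(u_{o_k})\,\beta(\phi)$ gives
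\[
\langle\phi|B(\bt)\rangle=\tr_M\Big(\beta(\phi)\prod_oF_{i_o}(u_o)\Big)\,\det G_\bullet^+\;\det\big(-\partial_{\delta_{o'}}\log\kappa_o\big).
\]
Here the product runs over all pairs, white and black.

It remains to identify the determinants. Since $\phi$ is symmetric, $G_{a^*b^*}=G_{ab}$ for all $a,b$. Let $\mathsf s$ be the linear map that adds the two coordinates in each pair. Then $\mathsf s\,G=G^+\mathsf s$, and $G_\bullet^+$ is invertible because $G_\bullet$ is.

Let $\eta$ be the derivative of the deformed point with respect to $\delta_{o'}$. The white part of $\mathsf s\eta$ is the basis vector $o'$. The black part of $G^+\mathsf s\eta$ is zero, since the black equations are preserved. Its white entries are the numbers $-\partial_{\delta_{o'}}\log\kappa_o$. So the last matrix above is the Schur complement of $G_\bullet^+$ in $G^+$, and \eqref{eq:main} follows.\qed

\subsection{An example}\label{sec:example}
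Take $(\g,\fk)=(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$ with $(\alpha_i,\alpha_i)=2$, and let $M$ be the trivial module. Then $\tau=\mathrm{id}$, and the black nodes are the odd ones.

\begin{prop}
Up to nonzero factors independent of $u$,
\[
F_i(u)=\frac1{u(2u+1)}\quad(i\text{ odd}),\qquad F_i(u)=u(2u-1)\quad(i\text{ even}).
\]
\end{prop}
\begin{proof}
Let $i$ be odd. We take $g^{-1}\theta'g$ to be the Chevalley involution of the corresponding $\mathfrak{sl}_2$. By Theorem \ref{thm:Lu}, $k^-=x^--x^+$ acts on the pulled-back module by a scalar $k$ with $k^2=-\ep^{-2}$. Equation \eqref{eq:Z} gives $Z_{\{a\}}=k/t_a$ and
\[
(t_a+t_b)Z_{\{a,b\}}=k^2\big(t_b^{-1}+S_{ba}t_a^{-1}\big)-\tfrac12(1+S_{ba}).
\]
Hence $F_i'(u)=2(1-\ep^2u^2)/\big(\ep^2u(2u+1)\big)$, and \eqref{eq:Fblack} gives the claim.

Let $i$ be even. Only the subalgebra $\mathfrak{sl}_4$ on the nodes $i-1,i,i+1$ enters. Put $x=t_a-t_b$. For generic $x$, the module $N$ is the ordinary tensor product $\Lambda^2\bC^4\otimes\Lambda^2\bC^4$. The relation $(x^+_{i,0})^2w=(1+S_{ba})v_N$ gives $w=\frac x{x+1}\,x^-_{i,0}v\otimes x^-_{i,0}v$.

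Relative to $v$, the element $T(h_\circ)$ acts on the first factor by $-t_a$ in degree one and by $-2t_a-1$ in degree two. By \eqref{eq:T}, $W_o$ is therefore spanned by the vectors
\[
fv\otimes f'v-\tfrac1{x+1}\,f'fv\otimes v ,
\]
where $f,f'$ run over the lower left $2\times2$ block of $\mathfrak{sl}_4$. The quadratic part of $H$ is proportional to $E_{13}E_{24}-E_{14}E_{23}$, written in matrix units. This element maps the displayed vector to $\big(1-\frac2{x+1}\big)\eta(f,f')\,v_N$, where $\eta$ is the polarized determinant.

For each of the two black nodes, $\eta$ contributes the invariant form $\phi$ on $V(t_a+\frac12)\otimes V(t_b+\frac12)$. Only the weight-zero part of $g(v\otimes v)$ matters for its vacuum value. So this value is proportional to
\[
\phi\big((x_0^-+\ep x_1^-)(v\otimes v)\big),
\]
which is a multiple of $\ep(x+1)$. Altogether $F_i$ is proportional to $\frac x{x+1}\cdot\frac{x-1}{x+1}\cdot(x+1)^2$, with $x=2u$.
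\end{proof}

\appendix
\section{Transfer matrices}\label{sec:app}
The following check is not used above. It justifies the name of the vectors $B(\bt)$.

\begin{prop}
Let $V$ be a finite-dimensional $\Y$-module, and let $R\in\End(V\otimes W)$ satisfy $R\,\Delta(y)=\Delta^{\mathrm{op}}(y)R$ for all $y\in\Y$. Let $R_0\in\End V$ be its diagonal matrix element at $v$. Let $\bt$ be an admissible solution such that no $t_a$ is a pole of $x^-_{c_a}(u)$ on $V$. Then
\[
\tr_V(R)\,B(\bt)=\tr_V\Big(R_0\prod_a\xi_{c_a}(t_a)\Big)B(\bt).
\]
\end{prop}
\begin{proof}
The argument for Lemma \ref{lem:B}(1) shows that $\cR_V$ is regular at $\bt$. Put
\[
K=\cR_V^{-1}R\,\BB\,\la(\cR_V)\in\End V\otimes W\otimes\sS .
\]
By \eqref{eq:cyc}, $\tr_V(R)B(\bt)=\int\tr_VK$.

Let $c$ be the eigenvalue of $T=T(\rho)$ on $v$, and let $\hat E_\alpha=\cR_V^{-1}\Delta(x_\alpha^+)\cR_V$. By \eqref{eq:R} and \eqref{eq:B},
\[
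\big(T_W-c+\ad T_V+t_I\big)K_I=\sum_{\alpha>0}\alpha(\rho)\,(x_\alpha^-)_W\,(\hat E_\alpha K)_I .
\]
For generic $t_a$, these equations determine $K$ from $K_\varnothing=R(\,\cdot\otimes v)$. The weights of $K_\varnothing$ and of $\hat E_\alpha$ in $\End V$ are nonnegative, so the same holds for $K$.

By \eqref{eq:R}, the weight-zero part of $\hat E_\alpha$ is $\xi(E_\alpha)$, where $\xi$ multiplies $e_I$ by $\prod_{a\in I}\xi_{c_a}(t_a)$. The case $I=\varnothing$ shows that $R_0$ commutes with $T_V$. So the weight-zero part of $K$ solves the same recursion as $\xi(\BB)R_0$, and the two are equal. Taking the trace proves the claim.
\end{proof}

\begin{thebibliography}{HLPRS17}
\bibitem[Ara62]{Ara62} S. Araki, \emph{On root systems and an infinitesimal classification of irreducible symmetric spaces}, J. Math. Osaka City Univ. 13 (1962), 1--34.
\bibitem[BDWC14]{BDWC14} M. Brockmann, J. De Nardis, B. Wouters, J.-S. Caux, \emph{A Gaudin-like determinant for overlaps of N\'eel and XXZ Bethe states}, J. Phys. A 47 (2014), 145003.
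\bibitem[dLKZ15]{dLKZ15} M. de Leeuw, C. Kristjansen, K. Zarembo, \emph{One-point functions in defect CFT and integrability}, JHEP 08 (2015), 098.
\bibitem[EKP07]{EKP07} B. Enriquez, S. Khoroshkin, S. Pakuliak, \emph{Weight functions and Drinfeld currents}, Comm. Math. Phys. 276 (2007), 691--725.
\bibitem[GB20]{GB20} T. Gombor, Z. Bajnok, \emph{Boundary states, overlaps, nesting and bootstrapping AdS/dCFT}, JHEP 10 (2020), 123.
\bibitem[Gom23]{Gom23} T. Gombor, \emph{Exact overlaps for all integrable two-site boundary states of $\mathfrak{gl}(N)$ symmetric spin chains}, arXiv:2311.04870.
\bibitem[Gom24]{Gom24} T. Gombor, \emph{Exact overlaps for ``all'' integrable matrix product states of rational spin chains}, arXiv:2410.23282.
\bibitem[Gom25]{Gom25} T. Gombor, \emph{Derivations for the MPS overlap formulas of rational spin chains}, arXiv:2505.20234.
\bibitem[Gom26]{Gom26} T. Gombor, \emph{MPS overlaps and Sklyanin determinants}, arXiv:2610.37285.
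\bibitem[GP21]{GP21} T. Gombor, B. Pozsgay, \emph{On factorized overlaps: algebraic Bethe ansatz, twists, and separation of variables}, arXiv:2101.10354.
\bibitem[GTL17]{GTL17} S. Gautam, V. Toledano Laredo, \emph{Meromorphic tensor equivalence for Yangians and quantum loop algebras}, Publ. Math. IH\'ES 125 (2017), 267--337.
\bibitem[GTLW21]{GTLW21} S. Gautam, V. Toledano Laredo, C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, Progr. Math. 340, Birkh\"auser, 2021.
\bibitem[HL26]{HL26} B. Huang, K. Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.
\bibitem[HLPRS17]{HLPRS17} A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy, N. Slavnov, \emph{Norm of Bethe vectors in models with $\mathfrak{gl}(m|n)$ symmetry}, arXiv:1705.09219.
\bibitem[HZ24]{HZ24} D. Hernandez, H. Zhang, \emph{Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. 60 (2024), 1--69.
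\bibitem[Kor82]{Kor82} V. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. 86 (1982), 391--418.
\bibitem[LPR25]{LPR25} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Scalar products and norm of Bethe vectors in $\mathfrak o_{2n+1}$ invariant integrable models}, SciPost Phys. 19 (2025), 023.
\bibitem[LPR26]{LPR26} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Bethe vectors in quantum integrable models with classical symmetries}, arXiv:2601.00713.
\bibitem[Lu25]{Lu25} K. Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, arXiv preprint, November 2025.
\bibitem[Lu26]{Lu26} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.
\bibitem[Mac02]{Mac02} N. MacKay, \emph{Rational K-matrices and representations of twisted Yangians}, arXiv:math/0205155.
\bibitem[PPV19]{PPV19} B. Pozsgay, L. Piroli, E. Vernier, \emph{Integrable matrix product states from boundary integrability}, SciPost Phys. 6 (2019), 062.
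\bibitem[TG15]{TG15} Y. Tan, N. Guay, \emph{Local Weyl modules and cyclicity of tensor products for Yangians}, J. Algebra 432 (2015), 228--251.
\bibitem[Zha24]{Zha24} H. Zhang, \emph{Theta series for quantum loop algebras and Yangians}, Comm. Math. Phys. 405 (2024).
\end{thebibliography}
\end{document}
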